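# The winding susceptibility of a bosonic ring lattice jumps at the superfluid–Mott transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by interferometric measurements of the phase of ring-trapped Bose gases, we study the winding number of the one-dimensional quantum phase model. Roscilde, Faulkner, Bramwell and Holdsworth conjectured, from Monte Carlo data, that its zero-temperature susceptibility jumps at the superfluid–Mott insulator transition. We prove this for the ground state of the infinite chain, with the exact cosine coupling and in continuous imaginary time. The jump per site is at least $\rho_s/4\pi^2$, where $\rho_s$ is the superfluid fraction at the critical point, which we show to be positive. Throughout the superfluid phase, an arbitrarily small temperature produces a step obeying the same bound. The main new tool is a correlation inequality which shows that the winding density responds to a twist at least as strongly as the current does.

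## 1. Introduction and main results

Matter-wave interference gives access to the whole phase profile of a Bose gas in a ring trap, and hence to its winding number [1]. In a deep lattice this integer fluctuates even in the ground state, because of quantum phase slips. Roscilde *et al.* [2] simulated these fluctuations across the superfluid/Mott-insulator (SF/MI) transition. From the finite-size behaviour of the winding susceptibility, and by analogy with the current susceptibility, they argued that it should jump.

That analogy is an identity in Coulomb-gas and harmonic XY models, where the current is proportional to the winding field [3]. With a cosine coupling the two are different functions of the phase difference. A jump of the stiffness [4] then does not by itself imply a jump of the winding susceptibility.

Rigorous work on the classical transition has concerned the stiffness and the spin or height correlations. It includes the existence of the transition [5], a gap in the effective temperature of the dual height model [6], and recently the critical stiffness $2/\pi$ of the square-lattice XY model [7]. The last two results concern isotropic lattices, and do not cover the quantum chain. To our knowledge the conjecture of [2] has remained open.

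We use the model of [2], with the Josephson energy as unit and temperature $t=1/\beta$:

$$
H=\frac u2\sum_{x=1}^L n_x^2-\sum_{x=1}^L\cos\theta_x,\qquad \theta_x=\phi_{x+1}-\phi_x,\qquad n_x=-i\partial_{\phi_x}.
$$

Let $F(\theta)$ be the representative of $\theta$ in $(-\pi,\pi)$, and let $J(\theta)=\sin\theta$. The winding number and its susceptibility are

$$
W=\frac1{2\pi}\sum_xF(\theta_x),\qquad \chi_W(L,t)=\int_0^\beta d\tau\,\langle W(\tau)W(0)\rangle .
$$

For bounded, real, odd, $2\pi$-periodic functions $f,g$, set $X_f=\sum_xf(\theta_x)$. The ground-state susceptibilities of the infinite chain are

$$
\chi_{fg}(u)=\int_{-\infty}^{\infty}d\tau\,\lim_{L\to\infty}\frac1L\langle X_f(\tau)X_g(0)\rangle_{t=0}. \tag{1}
$$

The winding susceptibility per site is $\chi(u)=\chi_{FF}/4\pi^2$. The responses of the current and of the winding density to a slow uniform twist are

$$
\rho_s=\langle\cos\theta\rangle-\chi_{JJ},\qquad \alpha=\langle F'\rangle-\chi_{FJ}.
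$$

Here $\langle f'\rangle=-\int fp'\,d\theta$, where $p$ is the probability density of a single $\theta_x$. In particular $\langle F'\rangle=1-2\pi p(\pi)$.

**Theorem.** *The limits in (1) exist for $\tau\ne0$, and $\chi(u)\le81(1+2/u)$. There is a critical point $0<u_c<\infty$ with the following properties.*

*(a) For $u\le u_c$ one has $\alpha\ge\rho_s\ge u/324$. For $u>u_c$ one has $\alpha=\rho_s=0$.*

*(b) Set $\Delta(u)=\alpha^2/(4\pi^2\rho_s)$ for $u\le u_c$. The winding susceptibility jumps at $u_c$:*

$$
\liminf_{u\downarrow u_c}\chi(u)-\chi(u_c)\ \ge\ \Delta(u_c)\ \ge\ \frac{\rho_s(u_c)}{4\pi^2}\ >\ 0. \tag{2}
$$

*(c) For every $u\le u_c$,*

$$
\liminf_{t\downarrow0}\,\liminf_{L\to\infty}\frac{\chi_W(L,t)}{L}\ \ge\ \chi(u)+\Delta(u). \tag{3}
$$

The paper is organized as follows. Sec. 2 sets up the correlation inequalities and the thermodynamic limit. Sec. 3 treats the quantum regime and proves (a) and (b). Sec. 4 treats the thermal regime, and Sec. 5 concludes. The Appendix shows that $u_c>0$.

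## 2. Quantum phase model and its correlation inequalities

### 2.1 From the quantum chain to XY networks

In the path integral the $\phi_x(\tau)$ are Brownian motions on the circle, of variance $u$ per unit time, weighted by $\exp\sum_x\int\cos\theta_x\,d\tau$. This is the $\delta\to0$ limit of a classical XY model with coupling $\delta$ on spatial edges and $1/(u\delta)$ on temporal edges. Inequalities are applied at fixed $\delta$ and then passed to the limit.

Consider any finite XY network with couplings $K_e\ge0$, in which some vertices may be pinned to $\phi=0$. A field term $\lambda\cos\phi$ counts as an edge to a pinned vertex, and pinning is an infinite field. For a gauge field $A$ on the edges, let $Z(A)=\int\exp\sum_eK_e\cos(d\phi_e-A_e)$, and

$$
Q(A)=-\partial_s^2\log Z(sA)\big|_{s=0}=\sum_eK_eA_e^2\langle\cos d\phi_e\rangle-\Big\langle\Big(\sum_eK_eA_e\sin d\phi_e\Big)^2\Big\rangle .
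$$

We use four known facts.

- **(I1)** For integer $m$, $\langle\cos(m\cdot\phi)\rangle$ is nonnegative and increases with every coupling [8].
- **(I2)** $\langle\prod_i\sin\phi_i\rangle$ is nonnegative and decreases when fields are increased [9].
- **(I3)** $0\le Q(A)\le\sum_eK_eA_e^2$, and $Q(d\varepsilon)=0$ if $\varepsilon$ vanishes at the pinned vertices. Moreover $Q(A)$ increases with every coupling, including new edges with $A_e=0$. This follows from $\partial_{K_e}\log[Z(A)/Z(0)]\le0$, which is the inequality of [10]; see also [11].
- **(I4)** Symmetric boxes are reflection positive about lines through sites or through bonds [12].

We also need an estimate for an annulus. Pin its outer boundary, and tie its inner boundary to a single angle $\Phi$. Expanding the exponentials shows that the weight of $\Phi$ is proportional to $\sum_NP(N)e^{iN\Phi}$, where $P$ is an even probability distribution on $\mathbb Z$. By gauge invariance, the variance of $P$ is $\sigma^2=Q(d\varepsilon)$. Here $Q$ is evaluated with both boundaries pinned, and $\varepsilon$ is any function equal to $1$ on the inner boundary and $0$ on the outer one. For $\sigma^2<1$ and integer $q\neq0$, Chebyshev's inequality gives

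$$
\langle\cos q\Phi\rangle=\frac{P(q)}{P(0)}\le\frac{\sigma^2}{2q^2(1-\sigma^2)}. \tag{4}
$$

### 2.2 A mirror inequality

Call an odd periodic function *forward* if it is nonnegative on $(0,\pi)$. The relevant example is $F-J$.

**Lemma 1.** *Take an open chain or a box with a field $\lambda\ge0$, invariant under $x\mapsto1-x$, with free or pinned boundary. If $f,g$ are continuous and forward, then for all $\tau$ and all $x\ge1$*

$$
\langle f(\theta_0(0))\,g(\theta_0(\tau))\rangle\ge0,\qquad 
\big\langle f(\theta_0(0))\,[\sin\phi_x(\tau)-\sin\phi_{1-x}(\tau)]\big\rangle\ge0 .
$$

*Proof.* We fold the system as in [13]. For a vertex $i$ in the right half, with mirror image $i'$, write $\phi_i=b_i+a_i$ and $\phi_{i'}=b_i-a_i$. Independent uniform $a_i,b_i$ give independent uniform $\phi_i,\phi_{i'}$.

A pair of mirror edges, a pair of fields, and an edge crossing the mirror contribute, respectively,

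$$
2K\cos(a_i-a_j)\cos(b_i-b_j),\qquad 2\lambda\cos a_i\cos b_i,\qquad K(2\cos^2a_i-1).
$$

Up to a constant factor, the Boltzmann weight is therefore a power series in $\cos a_i,\sin a_i,\cos b_i,\sin b_i$ with nonnegative coefficients. The observables are

$$
f(2a)=|f(2a)|\,\mathrm{sgn}(\sin a)\,\mathrm{sgn}(\cos a),\qquad \sin\phi_i-\sin\phi_{i'}=2\sin a_i\cos b_i .
$$

The function $|f(2a)|$ is invariant under $a\mapsto-a$ and under $a\mapsto\pi-a$.

Each term of the expansion is thus a product of one-variable integrals. Each integrand is a nonnegative function with these two invariances, multiplied by powers of $\mathrm{sgn}\sin$ and $\mathrm{sgn}\cos$. The integral vanishes unless both powers are even, and in that case it is nonnegative. ∎

### 2.3 Thermodynamic limit

For a finite ring and a Matsubara frequency $\omega\ge0$, define

$$
R_{fg}(\omega)=\frac1L\int_0^\beta d\tau\,\cos(\omega\tau)\langle X_f(\tau)X_g(0)\rangle,\qquad \alpha_f(\omega)=\langle f'\rangle-R_{fJ}(\omega).
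$$

At $t=0$ the integral runs over $\mathbb R$ and $\omega$ is arbitrary. One-bond expectations are averaged over the ring. We write $\Upsilon=\alpha_J$ and $C_{fg}(x,\tau)=\langle f(\theta_x(\tau))g(\theta_0(0))\rangle$.

The spectral representation has the kernel $2E\tanh(\beta E/2)/(E^2+\omega^2)$, which decreases with $\omega$. Hence $R(0)-R(\omega)$ is a positive semidefinite form in $f,g$. The Cauchy–Schwarz inequality, used in the manner of Mazur [14], gives

$$
[\alpha_f(\omega)-\alpha_f(0)]^2\le[R_{ff}(0)-R_{ff}(\omega)]\,[\Upsilon(\omega)-\Upsilon(0)]. \tag{5}
$$

In infinite volume the argument $0$ will mean $\omega\downarrow0$, and (5) remains valid.

**Lemma 2.** *Let $L,\beta\to\infty$, $u_n\to u$, $\lambda_n\to0$ and $\omega_n\to\omega>0$. We allow $\beta=\infty$, and one site may be pinned. Then bulk correlations, $\langle f'\rangle$ and $R_{fg}(\omega_n)$ converge to limits that do not depend on the sequence. In particular these limits are continuous in $u$. The limit $\alpha_f(\omega)$ is continuous under bounded pointwise convergence of $f$.*

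*Proof.* **Phase correlations.** We follow the idea of [15]. By (I1), $\langle\cos(m\cdot\phi)\rangle$ lies between its values in a free box and in a pinned box, denoted $\langle\cdot\rangle^0$ and $\langle\cdot\rangle^+$. At fixed box size both are continuous in $u$ and $\lambda$. Sines average to zero. It suffices to show that the two bounds merge at $\lambda=0$ as the box grows.

Suppose first that $\sum_im_i\neq0$. Tie together a rectangle containing the support of $m$, and take a logarithmic profile for $\varepsilon$. By (I3), $\sigma^2\to0$, so (4) gives $\langle\cos(m\cdot\phi)\rangle^+\to0$.

Next take any list of points, with repetitions allowed. Rotation invariance of the free box and (I2) give

$$
\Big\langle\prod\cos\phi_i\Big\rangle^+-\Big\langle\prod\cos\phi_i\Big\rangle^0\le\Big\langle\prod\cos\phi_i-\prod\sin\phi_i\Big\rangle^+ . \tag{6}
$$

The right side contains only terms with $\sum_im_i\ne0$, so it tends to zero. The left side is the average over signs of $\langle\cos\sum\pm\phi_i\rangle^+-\langle\cos\sum\pm\phi_i\rangle^0$. Each of these differences is nonnegative, so each tends to zero.

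**Discontinuous observables.** Shift $\phi_1(\tau)$ by a multiple of $(1-|\tau|)_+$, and let $Y$ be the first variation of the action. Integration by parts gives $\langle f'\rangle=\langle fY\rangle$. It also shows that $\langle Y^2\rangle$ equals the mean second variation, which is at most $2/u+2$ for $\lambda\le1$.

Hence $\int p'^2/p\le2/u+2$, and $p$ is uniformly bounded in $H^1$. Approximation in $L^2(d\theta)$ now extends the convergence to $C_{fg}$ and $\langle f'\rangle$ for all bounded $f,g$.

**Finite frequency.** The correlation $C_{fg}(x,\cdot)$ has a real spectral measure of total variation at most $\langle f^2\rangle^{1/2}\langle g^2\rangle^{1/2}$. As $\beta\to\infty$, its time and frequency kernels converge uniformly in $E\ge0$ to $e^{-E|\tau|}$ and $2E/(E^2+\omega^2)$. The second is a uniform limit of combinations of the first. So the contribution of each $x$ to $R_{fg}(\omega)$ converges, and it is $L^2$-continuous in $f$.

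That contribution is also the Laplace transform of a real-time commutator. It is therefore bounded by $\int_0^\infty e^{-\omega s}\|[f_x(s),g_0]\|\,ds$.

For bounded nearest-neighbour interactions and arbitrary on-site Hamiltonians, the Lieb–Robinson bound [16] reads

$$
\|[f_x(s),g_0]\|\le C\|f\|_\infty\|g\|_\infty\min(1,e^{c's-c|x|}).
$$

The sum over $x$ thus converges uniformly. We also obtain $|R_{fg}(\omega)|\le C'/\omega$ for $\omega\geq1$, uniformly in $L$. ∎

### 2.4 Finiteness of the winding susceptibility

**Lemma 3.** *At $t=\lambda=0$ and any $L\ge3$, $R_{ff}(0)\le324\,\|f\|_\infty^2(1+2/u)$.*

*Proof.* In the sector of zero total charge write $n_x=h_{x-1}-h_x$, with integer heights defined up to a global shift. The operator $e^{i\theta_x}$ raises $h_x$ by one; we denote this step by $h\mapsto h+\hat x$. The ground state $\psi(h)$ is positive, and

$$
\langle\psi\eta,(H-E_0)\psi\eta\rangle=\tfrac12\sum_{x,h}\psi(h)\psi(h+\hat x)\,|\eta(h+\hat x)-\eta(h)|^2 . \tag{7}
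$$

**Log-concavity.** The property $\psi(h\vee h')\psi(h\wedge h')\ge\psi(h)\psi(h')$ is preserved by products and by summing out variables [17]. It holds for the birth–death kernel of each height and for $e^{-c(h_x-h_{x-1})^2}$. It therefore holds for $\psi$, by the Trotter formula applied to the initial vector $e^{-\sum n_x^2}$.

Apply it to $h+\hat x$ and $h-\hat x+\mathbf 1$, and use shift invariance, as in [18]. This shows that $\psi_k=\psi(h+k\hat x)$ is log-concave in $k$.

**One line.** The operator $f(\theta_x)$ acts within each such line, with norm at most $\|f\|_\infty$. Put $G=f(\theta_x)\psi$. Since $f$ is odd and $\psi$ is real, $\sum_k\psi_kG_k=0$. Hence

$$
\sum_k\bar\eta_k\psi_kG_k=\sum_k(\bar\eta_{k+1}-\bar\eta_k)\,j_k,\qquad j_k=\sum_{l>k}\psi_lG_l=-\sum_{l\le k}\psi_lG_l .
$$

Let $k_0$ maximize $\psi_k$. For $k\ge k_0$, log-concavity gives

$$
\frac{|j_k|}{\sqrt{\psi_k\psi_{k+1}}}\le\sum_{d\ge0}\frac{\psi_{k_0+d}}{\psi_{k_0}}|G_{k+1+d}| .
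$$

The mirror bound holds for $k<k_0$. By Young's inequality,

$$
\sum_k\frac{|j_k|^2}{\psi_k\psi_{k+1}}\le\Big(\frac{\|\psi\|_1}{\psi_{k_0}}\Big)^2\|f\|_\infty^2\,w,\qquad w=\sum_k\psi_k^2 .
$$

Let $\gamma^2$ be the mean of $1+n_x^2$ on the line. Cauchy–Schwarz with the weights $\gamma^2+n_x^2$ gives $\|\psi\|_1^2\le2(1+\pi)\gamma w\le9\gamma w$. Also $\psi_{k_0}\ge w/\|\psi\|_1$. The last display is therefore at most $81\gamma^2w\|f\|_\infty^2$.

**Summation.** Since $E_0\le0$, we have $\langle n_x^2\rangle\le2/u$. Summing over lines and bonds, and using (7),

$$
|\langle\psi\eta,X_f\psi\rangle|^2\le162\,L\,\|f\|_\infty^2(1+2/u)\,\langle\psi\eta,(H-E_0)\psi\eta\rangle .
$$

The lemma follows because $R_{ff}(0)=\frac2L\langle X_f\psi,(H-E_0)^{-1}X_f\psi\rangle$. ∎

We can now identify (1). At $t=0$ there is a positive measure $\nu_L$ such that

$$
R_{ff}(\omega)=\int\frac{E^2\,\nu_L(dE)}{E^2+\omega^2},\qquad \frac1L\langle X_f(\tau)X_f(0)\rangle=\frac12\int Ee^{-E|\tau|}\nu_L(dE).
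$$

The mass of $\nu_L$ is bounded by Lemma 3. By Lemma 2, $\nu_L$ converges on $(0,\infty)$, and the bound $C'/\omega$ prevents mass from escaping to infinity. So the limit in (1) exists, and by polarization $\chi_{fg}=\lim_{\omega\downarrow0}R_{fg}(\omega)$.

In infinite volume we thus have $\rho_s=\Upsilon(0)$ and $\alpha=\alpha_F(0)$. Taking $\|F\|_\infty=\pi$ in Lemma 3 gives $\chi\le81(1+2/u)$.

## 3. Quantum regime: jump of the winding susceptibility

### 3.1 Response of the winding density to a twist

To apply Lemma 1 we add a field $\lambda>0$. Let $\langle\cdot\rangle_\lambda$ be the limit of pinned boxes, which exists and is translation invariant by (I1). It is also the bulk limit of ground states of chains with pinned ends. The last two steps in the proof of Lemma 2 apply to it, and define $R^\lambda$, $\alpha_f^\lambda$ and $\Upsilon^\lambda$. By Lemma 2 these converge to their $\lambda=0$ values at every $\omega>0$.

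**Summability.** Let $f,g$ be odd trigonometric polynomials. Then $f(\theta_0)=P_0\sin\phi_0+P_1\sin\phi_1$, where $P_0,P_1$ are polynomials in $\cos\phi_0,\cos\phi_1$. Conditionally on all the cosines, the signs of the sines form a ferromagnetic Ising model without field. Consequently

$$
|C_{fg}(x,\tau)|\le \mathrm{const}\sum_{i\in\{x,x+1\}}\ \sum_{j\in\{0,1\}}\langle\sin\phi_i(\tau)\sin\phi_j(0)\rangle . \tag{8}
$$

In a pinned chain, rotating all unpinned phases gives $\lambda\sum_x\int\langle\sin\phi_x(\tau)\sin\phi_0(0)\rangle\,d\tau\le\langle\cos\phi_0\rangle$. Here we have dropped boundary terms, which are nonnegative.

By (I2), these correlations increase to their infinite-volume values. So (8) is dominated by a single summable function in all pinned boxes and chains. Their static responses therefore converge to those of $\langle\cdot\rangle_\lambda$.

**The field does not change the limiting stiffness.** Apply (I3) to $A=\cos\omega\tau$ on all spatial edges of a ring, then add the field and pin one site. This gives $\Upsilon^\lambda(\omega)\ge\Upsilon(\omega)\geq0$. Thus $\rho_s\le\Upsilon^\lambda(0)\le\Upsilon^\lambda(\omega)$. Letting $\lambda\to0$ and then $\omega\to0$,

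$$
\Upsilon^\lambda(0)\ge\rho_s,\qquad \lim_{\lambda\to0}\Upsilon^\lambda(0)=\rho_s . \tag{9}
$$

**Lemma 4.** *For every $u$, $\alpha\ge\rho_s$. If $\rho_s=0$, then $\alpha=0$.*

*Proof.* Let $f$ be a forward trigonometric polynomial. There is an $M$ with $|f|\le M|J|$, so $MJ\pm f$ are forward.

Take the chain $-N<x\le N$, with $\phi_{-N}=\phi_{N+1}=0$. Invariance of the path integral under $\phi_x\mapsto\phi_x+s(x-\frac12)$ gives

$$
\langle f'(\theta_0)\rangle-\sum_{x=-N}^{N}\int d\tau\,\langle f(\theta_0)\sin\theta_x(\tau)\rangle=\sum_{x=1}^Nc_x\int d\tau\,\big\langle f(\theta_0)[\sin\phi_x(\tau)-\sin\phi_{1-x}(\tau)]\big\rangle ,
$$

where $c_x=\lambda(x-\frac12)+(N+\frac12)\delta_{x,N}>0$. The right side is nonnegative by Lemma 1. Letting $N\to\infty$, we get $\alpha_f^\lambda(0)\ge0$.

To remove the field we need a bound on $R^\lambda_{ff}(0)$ that is uniform in $\lambda$. The reflection exchanging bonds $0$ and $x\neq0$ maps $f(\theta_0)$ to $-f(\theta_x)$. So (I4) gives $\int C_{ff}(x,\tau)\,d\tau\le0$.

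Lemma 1, applied to $MJ-f$ and $MJ+f$, gives $C_{ff}(0,\tau)\le M^2C_{JJ}(0,\tau)$. Finally $Q\ge0$ gives $\int C_{JJ}(0,\tau)\,d\tau\le1$. Hence $R_{ff}^\lambda(0)\le M^2$.

By (5) and (9),

$$
\alpha_f^\lambda(\omega)\ge-M\sqrt{\Upsilon^\lambda(\omega)-\rho_s}.
$$

Letting $\lambda\to0$ and then $\omega\to0$ yields $\alpha_f(0)\ge0$. The same conclusion for $MJ-f$ gives

$$
0\le\alpha_f(0)\le M\rho_s. \tag{10}
$$

By (5) and Lemma 3, $\alpha_f(\omega)\to\alpha_f(0)$ uniformly over $\|f\|_\infty\le4$. By Lemma 2, $\alpha_f(0)$ is therefore continuous under pointwise convergence within this set.

Almost everywhere, $F-J$ is such a limit of forward trigonometric polynomials. To see this, take $J$ times sufficiently accurate Fejér means of the continuous even function $\min\{(F-J)/J,\,k\}$, and let $k\to\infty$. Both claims now follow from (10). ∎

### 3.2 Superfluid–insulator transition

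The next lemma is a multiscale decay bound in the spirit of [19], with the true stiffness in place of the bare one. It plays for the quantum chain the role that the gap of [6] plays on isotropic lattices.

**Lemma 5.** *If $\rho_s<u/324$, then for some $\epsilon>0$*

$$
|C_{JJ}(x,\tau)|\le C(1+|x|+|\tau|)^{-2-\epsilon},\qquad \int C_{JJ}(x,\tau)\,d\tau=\delta_{x,0}\langle\cos\theta\rangle . \tag{11}
$$

*In particular $\rho_s=0$.*

*Proof.* Choose $\rho$ with $\rho_s<\rho<u/324$, and put $v=\sqrt{\rho u}$.

**Cells.** Consider a pinned cell of width $\ell$ and duration $\ell/v$. Let $\rho_\ell$ be $Q$ per unit area for $A=1$ on its spatial edges. Adding a field increases $\rho_\ell$, by (I3). With the field, $\rho_\ell$ tends to $\Upsilon^\lambda(0)$ as $\ell\to\infty$, by the domination (8). By (9) we can therefore fix $\ell$ with $\rho_\ell\le\rho$.

**Annuli.** Let $B_r=\{\max(|x|,v|\tau|)\le r\}$, with $r$ a multiple of $\ell$. On $B_{2r}\setminus B_r$ take $\varepsilon=2-\max(|x|,v|\tau|)/r$. Tile this annulus with cells and pin their boundaries. This increases $Q(d\varepsilon)$ and decouples the cells. There are three contributions:

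- The cells in which $\varepsilon$ depends only on $x$ have total area at most $6r^2/v$. They contribute at most $6\rho/v$.
- Those in which $\varepsilon$ depends only on $\tau$ contribute at most $6v/u$, by the upper bound in (I3).
- The cells on the diagonals, and the edges along their boundaries, contribute $O(\ell/r)$.

So for all large $r$,

$$
\sigma^2\le12\sqrt{\rho/u}+O(\ell/r)\le\sigma_0^2<\tfrac23 .
$$

By (4), $\langle\cos2\Phi\rangle$ is then bounded by a constant smaller than $1/4$.

In a large pinned box, tie together the boundary of each $B_{2^jr}$, and also the whole of the innermost rectangle. The angle differences across successive annuli are independent and symmetric. By (I1),

$$
\langle\cos(\phi_0+\phi_1)\rangle^+_{B_R}\le CR^{-2-\epsilon}.
$$

Let $c_R^+$ and $c_R^0$ be the values of $\langle\cos\theta_0\rangle$ in the pinned and the free box. By (I2), as in (6),

$$
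c_R^+-c_R^0\le\langle\cos(\phi_0+\phi_1)\rangle^+_{B_R}.
$$

Now surround two distant bonds, with angles $\theta$ and $\theta'$, by disjoint copies of $B_R$. By (I1), both $\langle\cos(\theta-\theta')\rangle$ and $\langle\cos(\theta+\theta')\rangle$ lie between $(c_R^0)^2$ and $(c_R^+)^2$. Hence $|\langle\sin\theta\sin\theta'\rangle|\le c_R^+-c_R^0$. This proves the decay in (11).

**Sum rule.** Put $\hat C(y)=\int C_{JJ}(y,\tau)\,d\tau$. Take $\varepsilon=g(\tau/T)\mathbf 1_{1\le x\le y}$, with $g$ smooth and compactly supported.

Since $Q\ge0$ and $Q(d\varepsilon)=0$, the spatial and temporal parts of $d\varepsilon$ have the same $Q$. For the temporal part it is $O(1/T)$, by (I3). For the spatial part it is

$$
2T\,\big[\langle\cos\theta\rangle-\hat C(0)+\hat C(y)\big]\int g^2+o(T).
$$

Thus $\hat C(y)=\hat C(0)-\langle\cos\theta\rangle$ for every $y\ne0$. Since $\hat C$ is summable, both sides vanish. ∎

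The function $\Upsilon(\omega;u)$ is continuous in $u$ by Lemma 2, and nonincreasing in $u$ by (I3). So $\rho_s=\inf_\omega\Upsilon(\omega;u)$ is nonincreasing and upper semicontinuous.

Since $\rho_s\le1$, Lemma 5 gives $\rho_s=0$ for $u>324$. The Appendix shows that (11) fails for small $u$, so that $\rho_s>0$ there. Hence

$$
u_c=\sup\{u:\rho_s(u)>0\}
$$

is finite and positive. Lemma 5 gives $\rho_s\ge u/324$ for $u<u_c$, and upper semicontinuity extends this to $u=u_c$. Together with Lemma 4, this proves part (a).

For $u>u_c$ the constant $\rho$ in Lemma 5 can be taken arbitrarily small. The same argument with $q=1$ then shows that phase correlations decay faster than any power, as they should in an insulator.

### 3.3 Winding fluctuations across the transition

Let $u>u_c$. By part (a), $\alpha_F(0)=\Upsilon(0)=0$, so (5) becomes

$$
\chi_{FF}(u)\ge R_{FF}(\omega;u)+\frac{\alpha_F(\omega;u)^2}{\Upsilon(\omega;u)} . \tag{12}
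$$

Fix $\omega>0$. By Lemma 2 the right side is continuous at $u_c$, where its denominator is at least $\rho_s(u_c)>0$. Let $u\downarrow u_c$, and afterwards $\omega\downarrow0$. We obtain

$$
\liminf_{u\downarrow u_c}\chi_{FF}(u)\ge\chi_{FF}(u_c)+\frac{\alpha(u_c)^2}{\rho_s(u_c)} .
$$

Since $\alpha\ge\rho_s$, this is (2), and part (b) is proved.

The additional weight lies in $\chi_{FF}-R_{FF}(\omega)$, for arbitrarily small $\omega$. It is therefore carried by winding correlations at arbitrarily long imaginary times, as proposed in [2].

## 4. Thermal regime: step in the winding susceptibility

On a ring at finite temperature, put

$$
\hat C_f(y)=\int_0^\beta d\tau\,\langle f(\theta_0(0))\sin\theta_y(\tau)\rangle .
$$

Rotating the phases at sites $1,\dots,y$ gives $\langle f'\rangle=\hat C_f(0)-\hat C_f(y)$ for every $y\ne0$. Summing over $y$,

$$
\alpha_f(0)=-L\,\hat C_f(\lfloor L/2\rfloor).
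$$

At fixed $\beta$, the spatial transfer operator acts on functions of a Brownian loop, and its kernel lies between $e^{-\beta}$ and $e^{\beta}$. Correlations therefore decay exponentially with distance. Odd observables have zero mean, so $\alpha_F(0)$ and $\Upsilon(0)$ tend to zero as $L\to\infty$.

Fix $u\le u_c$. Choose $t_n\to0$ and $L_n\to\infty$ that realize the left side of (3), with $L_n$ large enough that $\alpha_F(0)\to0$ and $\Upsilon(0)\to0$. Choose Matsubara frequencies $\omega_n\to\omega>0$. By (5) and Lemma 2,

$$
\liminf_n\frac{4\pi^2\chi_W(L_n,t_n)}{L_n}\ge R_{FF}(\omega;u)+\frac{\alpha_F(\omega;u)^2}{\Upsilon(\omega;u)} .
$$

Letting $\omega\downarrow0$ proves part (c).

The thermal variance of the winding number is defined in [2] as $\langle W^2\rangle_T=t\chi_W$. In a long ring at low temperature it is therefore at least $tL\,[\chi+\Delta-o(1)]$. The excess $\Delta$ is fixed entirely by ground-state responses.

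## 5. Conclusions

The winding susceptibility of the quantum phase model is finite at every coupling and discontinuous at the SF/MI transition. The quantum jump and the thermal step have the same origin. When the stiffness is destroyed, by interactions or by temperature, a sum rule forces the current to acquire low-frequency spectral weight $\rho_s$. The mirror inequality then forces the winding density $F$ to acquire at least as much.

Three limitations remain.

- Luttinger-liquid reasoning suggests that the jump equals $\Delta$. We prove only the lower bound.
- The constant $1/324$ is far from the value implied by the Nelson–Kosterlitz criterion.
- In (1) the thermodynamic limit precedes the time integral. We do not analyse the finite-size scaling at $t=1/L$ used in the simulations of [2].

## Appendix: Superfluidity at weak interactions

We show that (11) is impossible for small $u$. The strategy of comparing with a height model on a graph of degree three comes from [11, 20].

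**Heights.** In a free box, expand the path integral in the charge basis. This gives integer heights $h_x(\tau)$, which vanish outside the box and at its two time ends. They are random walks jumping by $\pm1$ at rate $1/2$ each, weighted by

$$
\exp\Big[-\frac u2\sum_x\int(h_x-h_{x+1})^2d\tau\Big].
$$

For spatial gauge fields, $Z(A)/Z(0)=\mathbb E\exp(i\sum_x\int A_x\,dh_x)$.

Assume (11). Let $A=1$ on bond $x$, from the bottom of the box up to time $\tau$, an interval of length $T$. Comparing with infinite volume by (I3), and using the sum rule in (11),

$$
\mathbb E\,h_x(\tau)^2=Q(A)\le\int\min(|s|,T)\,C_{JJ}(0,s)\,ds\le C . \tag{A1}
$$

This bound is uniform over boxes and points.

**Quadratic penalties reduce variances.** We adapt the argument of [21]. Write two copies of the phases as $b\pm a$. Then

$$
Z(A+B)Z(A-B)=\iint\exp\sum_e2K_e\cos(db_e-A_e)\cos(da_e-B_e).
$$

Expanding the exponential shows that this is a positive semidefinite kernel in $(A,B)$. Cauchy–Schwarz at the pair $\big(\frac{A+B}2,\frac{A-B}2\big)$ gives

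$$
Z(A)^2Z(B)^2\le Z(A+B)Z(A-B)Z(0)^2 .
$$

Expand to second order in $B$. For any linear functionals $X,Y$ of the heights, this yields

$$
\mathbb E[X^2\cos Y]\le\mathbb E[X^2]\,\mathbb E[\cos Y].
$$

Now average over Gaussian coefficients of $Y$. It follows that multiplying the height weight by $e^{-q(h)}$, with $q$ a nonnegative quadratic form, cannot increase $\mathbb E X^2$. Forms given by time integrals are included by taking Riemann sums.

**Reduction to the honeycomb lattice.** Let $\tau_k=2k$, and take boxes whose time ends are among these times. For $k\equiv x\pmod2$ and $|\tau-\tau_k|\le2$, replace $(h_x(\tau)-h_{x+1}(\tau))^2$ by

$$
3\Big[(h_x(\tau)-h_x(\tau_k))^2+(h_x(\tau_k)-h_{x+1}(\tau_k))^2+(h_{x+1}(\tau)-h_{x+1}(\tau_k))^2\Big].
$$

This adds a nonnegative quadratic form, so (A1) persists.

Integrate out the paths between the times $\tau_k$. What remains is a nearest-neighbour height model on the brick-wall (honeycomb) lattice, with zero boundary values. Its horizontal edges carry the potential $6um^2$, where $m$ is the height difference. Its vertical edges carry $-\log w(m)$, where

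$$
w(m)=\mathbb E_0\Big[\mathbf 1_{h(2)=m}\exp\Big(-\frac{3u}2\int_0^2\big[h^2+(h-m)^2\big]d\tau\Big)\Big]
$$

and $\mathbb E_0$ refers to a single random walk started at $0$.

The function $w$ is even. It is log-concave by the lattice inequality used in Lemma 3. As $u\to0$, the ratio $w(1)/w(0)$ tends to the Bessel ratio $I_1(2)/I_0(2)>1/2$. For small $u$, both potentials are therefore convex and even, and satisfy $V(1)\le V(0)+\log2$.

Lammers [22] proved that integer heights on a periodic planar graph of maximum degree three, with a periodic assignment of such potentials, have no shift-invariant Gibbs measure. But by (A1), the translation averages of our finite-volume measures are tight, and any limit point is a shift-invariant Gibbs measure. This contradiction shows that (11) fails for small $u$. ∎
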